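# Lower Bounds for Deterministic Ball-Size Estimation and $k$-Clustering on Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nearly-linear time $(k,z)$-clustering algorithm of Forster, Nazari, Rao and Skarlatos has one randomized component, Cohen's estimator for the sizes of balls. Its deterministic substitute loses a factor $O(t)$ in the radius and $n^{1/t}$ in the running time. We show that randomness gives a polynomial speed-up for such tasks. Our lower bounds assume the Nondeterministic Strong Exponential Time Hypothesis.

- Cohen's estimator cannot be derandomized. Estimating ball sizes deterministically in an undirected graph takes time $m^{11/10-o(1)}$. Polynomial lower bounds also hold for unweighted graphs, for reachability counts, and for error factors as large as $n^{\varepsilon}$.
- In the roundtrip metric of a directed graph, no deterministic almost-linear time algorithm approximates $(k,z)$-clustering within a constant factor. Ratio $C$ requires time $m^{1+1/\mathrm{poly}(C)}$ even for $k=1$, where a random vertex is a constant approximation in expectation.
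- For $k=1$ this trade-off has the right form. We give a deterministic algorithm with ratio $O(t)^z$ and running time $\tilde O(m^{1+1/t})$.

The lower bounds also apply to Las Vegas algorithms.

## 1 Introduction

In $(k,z)$-clustering we are given a finite metric and seek a set $S$ of $k$ centers that minimizes $\sum_v \mathrm{dist}(v,S)^z$. The cases $z=1$ and $z=2$ are $k$-median and $k$-means. In $k$-center with outliers we minimize the largest distance to $S$ after discarding a given number of points. When the metric comes from a graph with $n$ vertices and $m$ edges, the aim is a constant approximation in time close to $m$.

Thorup [Tho05] achieved this for $k$-median. Dupré la Tour and Saulpic [DS24] and Jiang, Jin, Lou and Lu [JJLL25] treated general $z$, and Forster, Nazari, Rao and Skarlatos [FNRS26] reached time $\tilde O(m)$. All these algorithms are randomized.

The last one uses randomness only to estimate the sizes of the balls $B(v,r)=\{u:\mathrm{dist}(v,u)\le r\}$. Cohen's algorithm [Coh97] does this for all $v$ and $r$, within a factor $1+\varepsilon$, in time $\tilde O(m)$. For a deterministic algorithm, [FNRS26] uses Thorup–Zwick oracles [TZ05] instead. The resulting estimates may count vertices at distance up to $O(tr)$, and they give a $\mathrm{poly}(t)$-approximation in time $\tilde O(tmn^{1/t})$.

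We ask whether such losses are necessary. Two familiar methods cannot answer this question. Adversary arguments do not apply, because the algorithm has time to read the entire graph. The usual fine-grained reductions do not apply either, because they would also exclude the randomized algorithms.

### 1.1 Our Results and the State of the Art

Edge lengths are positive integers bounded by $\mathrm{poly}(n)$, and logarithms are binary. *Almost-linear* time means $m^{1+o(1)}$.

The Nondeterministic Strong Exponential Time Hypothesis (NSETH) [CGI+16] states that for every $\delta>0$ there is a width $q$ such that unsatisfiability of $q$-CNF formulas on $N$ variables cannot be certified in nondeterministic time $2^{(1-\delta)N}$.

| Problem | Randomized time | Deterministic lower bound (new) |
|---|---|---|
| Ball sizes, weighted undirected graphs | $\tilde O(m)$ [Coh97] | $m^{11/10-o(1)}$ |
| Ball sizes, unweighted undirected graphs | $\tilde O(m)$ [Coh97] | $m^{23/22-o(1)}$ |
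| Reachability counts in DAGs | $\tilde O(m)$ [Coh97] | $m^{23/22-o(1)}$ |
| $C$-approximate roundtrip 1-median, $C>2$ | $\tilde O(m)$ | $m^{1+1/\mathrm{poly}(C)}$ |

*Table 1. Summary of the lower bounds, all under NSETH.*

**Ball-size estimation.** Exact reachability counts need essentially quadratic time under SETH [Bor16]. We know of no earlier lower bound for estimates. Call a pair $(G,r)$ *heavy* if some ball of radius $r$ contains at least $0.99n$ vertices, and *$\varepsilon$-light* if every such ball contains at most $n^{1-\varepsilon}$ vertices.

**Theorem 1.** *Assume NSETH. For every $\delta>0$ there is $\varepsilon>0$ such that no deterministic algorithm distinguishes heavy from $\varepsilon$-light instances*

1. *in time $O(m^{11/10-\delta})$ on weighted undirected graphs;*
2. *in time $O(m^{23/22-\delta})$ on unweighted undirected graphs;*
3. *in time $O(m^{23/22-\delta})$ on DAGs, where the ball of $v$ is the set of vertices reachable from $v$.*

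The same bounds follow for estimating all ball sizes within a factor $n^{\varepsilon/3}$. So the deterministic estimator of [FNRS26] could not have kept the radius exact. The bounds also hold for finding a vertex whose ball is within a factor $n^{\varepsilon/2}$ of the largest, since one shortest-path computation checks the answer.

**$(k,z)$-Clustering problem.** In a strongly connected directed graph, the *roundtrip distance* $\mathrm{rt}(u,v)=\mathrm{dist}(u,v)+\mathrm{dist}(v,u)$ is a metric [CW04]. In any metric, a uniformly random center has expected cost at most $2^z$ times the optimum for $k=1$. Two runs of Dijkstra's algorithm evaluate a center, so randomization gives a constant approximation in time $\tilde O(m)$.

**Theorem 2.** *Assume NSETH. For all constants $z\ge1$ and $C\ge2$ there is $\delta=\Omega(1/(C^6\log C))$ with the following property. No deterministic algorithm with running time $O(m^{1+\delta})$ finds at most $n^\delta$ centers whose cost in the roundtrip metric is at most $C$ times the optimal cost of one center.*

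*The same holds for $k$-center with outliers, even if the optimum discards $n/100$ vertices and the algorithm may discard $n/3$.*

This excludes $C$-approximations for every $k\le n^\delta$. The exponent has to depend on $C$:

**Theorem 3.** *For every integer $t\ge1$, a deterministic algorithm computes an $O(t)^z$-approximation for $(1,z)$-clustering in the roundtrip metric in time $\tilde O(m^{1+1/t})$.*

Under NSETH, the best deterministic ratio for roundtrip 1-median in time $m^{1+1/t}$ is therefore $t^{\Theta(1)}$. This is the form of the trade-off that [FNRS26] obtains for undirected graphs.

**What remains open.** We do not exclude a deterministic nearly-linear time constant approximation for $(k,z)$-clustering on *undirected* graphs. Theorem 1 needs the radius to be exact, and Theorem 2 needs one-way edges.

**Related lower bounds.** Deterministic lower bounds for median and average-distance problems are known when the metric is accessed through distance queries [Cha14, CF25, EMN26]. They do not cover explicitly given graphs.

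Williams [Wil16] showed that fast deterministic identity testing of univariate circuits would refute NSETH. Chen and Tell [CT21] used his protocol to bound the cost of generic derandomization. Abboud and Backurs [AB17] and Abboud and Rubinstein [AR18] derived circuit lower bounds from fast deterministic approximations of longest common subsequence. We are not aware of an earlier polynomial separation, under a standard hypothesis, between randomized and deterministic time for a natural static graph problem.

## 2 Technical Overview

We start from Williams's Merlin–Arthur protocol [Wil16]. Merlin sends a polynomial, and Arthur compares its value at a random point with a long sum. A false polynomial fails at almost every point. Under NSETH, distinguishing "no point fails" from "almost every point fails" deterministically costs essentially as much as evaluating the sum at every point. We compute the sum by a narrow branching program of length $L$ (Section 3).

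**Running the program in a small graph.** A separate path for each input would make the graph too large by a factor $L$. Instead, a path guesses part of the input anew at every step and adds its guess to a position. Strict convexity forces all guesses to agree if the path returns to its starting position (Section 4).

The convexity argument is Behrend's [Beh46], and the alternating product that we use comes from Hesse's lower bound for shortcuts [Hes03]. Enforcing consistency by closing a cycle also appears in [LVW18].

We obtain gadgets with many entrances and exits. Entrance $a$ reaches exit $a$ exactly when a failing point with address $a$ exists. It may also reach many other exits, and these spurious connections far outnumber the meaningful ones.

**Ball sizes.** We attach many gadgets to one set of terminals, so that all spurious connections fall into a fixed sparse set of pairs while the meaningful ones cover almost all pairs. The nearly complete Ruzsa–Szemerédi graphs of Alon, Moitra and Sudakov [AMS12] give such a placement (Section 5).

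**Clustering.** Here the terminals form a high-dimensional torus, and we chain $M$ gadgets along each straight line. A meaningful connection continues in the same direction. A spurious one turns to a direction nearly orthogonal to all earlier ones. So $M$ spurious connections advance only about $\sqrt M$ steps, while $M$ meaningful ones advance $M$ steps. This changes the average distance by any desired constant factor (Section 6).

## 3 From Formulas to Branching Programs

A *program* of length $L$ and width $w$ on $\nu$ bits consists of a table $T:\{0,1\}^\nu\to[w]$ and instructions $(j_i,f_i)_{i=1}^L$, where $j_i\in[\nu]$ and $f_i:[w]\times\{0,1\}\to[w]$. On input $\rho$ it starts in state $T(\rho)$. Instruction $i$ replaces the state $s$ by $f_i(s,\rho_{j_i})$. The program accepts if its final state is $1$.

Call a program *empty* if it accepts nothing, and *full* if it rejects at most a $1/\log L$ fraction of the inputs. Adding ignored input bits preserves both properties.

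For a constant $\kappa\ge1$, the problem $\mathrm{Gap}_\kappa$ asks to distinguish empty from full programs, where $L$ is a power of two, $w\le L$ and $\nu\le\kappa\log L$. Exhaustive search takes about $L^{\kappa+1}$ steps. Throughout, $L$ is large compared with all constants.

The next lemma is a multivariate, small-space version of the argument in [Wil16]. Formulas have binary AND and OR gates and negations at the leaves. Their size is the number of leaves.

**Lemma 4.** *Suppose that $\mathrm{Gap}_\kappa$ has a deterministic algorithm with running time $O(L^{\kappa+1-\xi}w^2)$ for some $\xi>0$. Then, for some $\delta>0$, the number of satisfying assignments of a formula with $N$ variables and size at most $2^{N^{1/3}}$ can be certified in nondeterministic time $2^{(1-\delta)N}$. In particular, NSETH is false.*

*Proof.* Let $\varphi$ be the formula, and put
$$\alpha=\tfrac1{\kappa+1},\quad h=\lceil\sqrt N\rceil,\quad e=\lceil N^{1/3}\rceil,\quad \tau=\lceil(1-\alpha)N/h\rceil,\quad g=h+2e.$$
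We compute the count modulo $N$ distinct primes $p\in(2^g,2^{g+1}]$, which determines it. Fix one of them.

Split the first $\tau h$ variables into $\tau$ blocks of $h$ bits, and identify the assignments to a block with $H=\{0,\dots,2^h-1\}\subseteq\mathbb F_p$. Let $\lambda_j$ be the polynomial of degree less than $2^h$ that maps each element of $H$ to its $j$-th bit.

For an assignment $v$ to the remaining variables, define $\Phi_v\in\mathbb F_p[X_1,\dots,X_\tau]$ as follows. Substitute $v$, replace variable $j$ of block $i$ by $\lambda_j(X_i)$, and replace NOT, AND and OR by $1-a$, $ab$ and $a+b-ab$. Then $F=\sum_v\Phi_v$ has total degree less than $2^{h+e}$, and $\sum_{x\in H^\tau}F(x)$ is the count modulo $p$.

Guess a polynomial $F'$ of total degree less than $2^{h+e}$. Evaluate it on the grid $\{0,\dots,2^g-1\}^\tau$, one variable at a time. Since $g\tau=(1-\alpha)N+o(N)$, this takes time $2^{(1-\alpha)N+o(N)}$.

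Now build a program whose input is a grid point $x$. Its table puts $F'(x)$ into an accumulator. For each $v$ in turn, the program evaluates $\Phi_v(x)$ and subtracts it. It accepts if the result is nonzero.

To evaluate $\Phi_v(x)$, the program traverses the formula, visiting the larger subformula first, and reads the relevant coordinate of $x$ at each leaf. It stores $O(N^{1/3})$ field elements at a time, so $w=2^{O(N^{5/6})}$. Its length is at most $2^{\alpha N+o(N)}$. Since $\kappa\alpha=1-\alpha$, we can pad the length to a power of two $L=2^{\alpha N+o(N)}$ with $\kappa\log L\ge g\tau$. Writing down the instructions takes time $L\cdot2^{o(N)}$.

If $F'=F$, the program is empty. Otherwise, by the Schwartz–Zippel lemma, it rejects at most a $2^{-e}$ fraction of the grid, so it is full. Run the assumed algorithm and abandon the branch unless it reports "empty". Every surviving branch has $F'=F$ and can sum $F'$ over $H^\tau$. The total time is $2^{(1-\alpha)N+o(N)}+2^{(1-\xi\alpha)N+o(N)}$. ∎

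**Remark.** A Las Vegas algorithm works equally well, because we can guess coins on which it halts within twice its expected time. Hence Theorems 1 and 2 hold for Las Vegas algorithms. Also, the conclusion of Lemma 4 concerns arbitrary formulas. By Williams's method [Wil13, BV14], which needs only certificates of unsatisfiability, it implies that $\mathsf E^{\mathsf{NP}}$ has no polynomial-size formulas.

## 4 Running a Program in a Graph

We use a weighted and an unweighted version of one gadget. Let $Y=\{0,\dots,L-1\}$ be the set of *slopes*.

- In the weighted version, $\omega=4$, $\Gamma=\mathbb Z_{L^2}$ and $\gamma(y)=y$.
- In the unweighted version, $\omega=10$, $\Gamma=\mathbb Z_{L^2}\times\mathbb Z_{L^3}$ and $\gamma(y)=(y,y^2)$.

Put $W=|\Gamma|^2=L^\omega$. Write an input of the program as $(\sigma,a,y)$, where $a=(a_1,a_2)\in\Gamma^2$ is the *address*, $y=(y_1,y_2)\in Y^2$, and $\sigma$ consists of the remaining bits.

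Call $(\sigma,a)$ *live* if the program accepts $(\sigma,a,y)$ for some $y$. An empty program has no live pairs. In a full program, at most a $1/\log L$ fraction of the pairs are not live.

**Lemma 5.** *There is a number $R_0$ with the following property. For each $\sigma$ we can build, in time $\tilde O(WL^2w)$, a DAG $H_\sigma$ with $O(WLw)$ vertices, $O(WL^2w)$ edges and distinguished vertices $\mathrm{in}(a),\mathrm{out}(a)$ for $a\in\Gamma^2$, such that:*

1. *if $(\sigma,a)$ is live, there is a directed path of length $R_0$ from $\mathrm{in}(a)$ to $\mathrm{out}(a)$;*
2. *otherwise their distance exceeds $R_0$, even when directions are ignored.*

*In the unweighted version, every directed path from an in-vertex to an out-vertex has length $R_0=2L+1$.*

*Proof.* Besides the vertices $\mathrm{in}(a)$, there are layers $0,\dots,2L$. Each has a vertex $(p_1,p_2,s)$ for all $p_1,p_2\in\Gamma$ and $s\in[w]$. Let $\mathrm{out}(a)$ be the vertex $(a_1,a_2,1)$ of the last layer.

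For each $a$ and $y$, add a *table edge* from $\mathrm{in}(a)$ to the vertex
$$\bigl(a_1-L\gamma(y_1),\ a_2-L\gamma(y_2),\ T(\sigma,a,y)\bigr)$$
of layer $0$.

Say that side 1 owns the bits of $\sigma,a_1,y_1$, and side 2 owns those of $a_2,y_2$. Instruction $i$ gets two consecutive layers of edges, one for each side $c\in\{1,2\}$. In the layer of side $c$, every vertex $(p_1,p_2,s)$ has one outgoing *step edge* for each slope $y'\in Y$, and this edge adds $\gamma(y')$ to $p_c$.

If side $c$ does not own bit $j_i$, the edge keeps the state. Otherwise it applies $f_i$, reading the bit as if
$$y_c=y'\qquad\text{and}\qquad a_c=p_c+(L-i+1)\gamma(y'),$$
where $p_c$ is the position before the step.

In the weighted version, a table edge has length $2L^3+\sum_cL(L^2-y_c^2)$, a step edge has length $2L^3+y'^2$, and $R_0=(2L+2)\cdot2L^3$.

Consider the path that takes the table edge for $(a,y)$ and then always uses slope $y_c$ on side $c$. Before instruction $i$ it has $p_c=a_c-(L-i+1)\gamma(y_c)$, so it reads every bit correctly. It has length $R_0$ and ends at position $a$, in the program's final state. This proves the first claim.

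Conversely, take a path of length at most $R_0$ between $\mathrm{in}(a)$ and $\mathrm{out}(a)$. A path that uses an edge backwards has at least $2L+3$ edges and is too long. So the path is directed. Let $y$ label its table edge, and let $y_{c,1},\dots,y_{c,L}$ be its slopes on side $c$. As it ends at position $a$,
$$\sum_i\gamma(y_{c,i})=L\gamma(y_c).$$
Both sides are smaller than the moduli, so the equation holds over the integers. Its first coordinate gives
$$D_c:=\sum_i(y_{c,i}-y_c)^2=\sum_iy_{c,i}^2-Ly_c^2.$$
In the unweighted version, the second coordinate gives $D_c=0$. In the weighted version, the path has length $R_0+D_1+D_2$, so again $D_1=D_2=0$. Thus the path is the one considered above, and the program accepts $(\sigma,a,y)$. ∎

## 5 Deterministic Ball-Size Estimation

Fix a large integer constant $b$ and let $q=2b+1$. Let $d$ be the least integer with $(q/34)^d\ge W$, and put
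$$K=q^d,\qquad\theta=2^{-\lfloor d/b^4\rfloor}.$$
Note that $W/K\le34^{-d}\le\theta$.

### 5.1 Placing the Gadgets

For $x,x'\in\mathbb Z_q^d$, represent $x'-x$ by a vector $v\in\{-b,\dots,b\}^d$. For uniform $v$, the mean of $v_i^2$ is $\mu=b(b+1)/3$. Call $v$, and the pair $(x,x')$, *short* if $\|v\|_2^2\le(\mu-1)d$, and *long* if $\|v\|_2^2>(\mu+1)d$. By Hoeffding's inequality, each $x$ has at most $e^{-2d/b^4}K\le\theta K$ short partners, and the same bound holds for long partners.

The following is a variant of the construction in [AMS12].

**Lemma 6.** *In time $\tilde O(K^2)$, the pairs that are not long can be partitioned into at most $2K^2/W$ lists of at most $W$ pairs each, with the following property. If $(x_1,x_1')$ and $(x_2,x_2')$ are distinct pairs in one list, then $(x_1,x_2')$ is short.*

*Proof.* The number of integer vectors of squared norm less than $8d$ is at most
$$\sum_{u\in\mathbb Z^d}e^{d-\|u\|_2^2/8}\le\bigl(e(1+\sqrt{8\pi})\bigr)^d\le17^d.$$
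Split the vectors that are not long into $2^d$ classes by their residues modulo 2. Color each class greedily with $17^d$ colors, so that distinct vectors of one color have squared distance at least $8d$. Cut the color classes into groups of size at most $W$. There are at most $34^d+K/W\le2K/W$ groups.

For each group and each $c\in\mathbb Z_q^d$, form the list of the pairs $(c-\lfloor v/2\rfloor,\,c+\lceil v/2\rceil)$ with $v$ in the group. These lists partition the pairs that are not long.

Distinct vectors $v_1,v_2$ in a group agree modulo 2, so their mixed pair has difference $(v_1+v_2)/2$. This vector is short, because
$$\Bigl\|\frac{v_1+v_2}2\Bigr\|_2^2=\frac{\|v_1\|_2^2+\|v_2\|_2^2}2-\frac{\|v_1-v_2\|_2^2}4\le(\mu+1)d-2d.\qquad∎$$

Let $\kappa=2\omega+2$ and take an instance of $\mathrm{Gap}_\kappa$. Let $J$ be the power of two with $2K^2/W\le J<4K^2/W$. Since $JWL^2\ge L^\kappa$, we can add ignored bits until $\sigma$ takes exactly $J$ values. Give each list its own value of $\sigma$, and give the pairs in a list distinct addresses.

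The undirected graph $G$ is built as follows.

1. Create a *source* and a *sink* for each element of $\mathbb Z_q^d$, and a copy of $H_\sigma$ for each list.
2. For a pair $(x,x')$ with address $a$ in list $\sigma$, join source $x$ to $\mathrm{in}(a)$ in $H_\sigma$ by an *in-leg* of length $R_0+1$. Join $\mathrm{out}(a)$ to sink $x'$ by an *out-leg* of length $2R_0+2$. Legs are single edges in the weighted version and paths of unit edges in the unweighted version.
3. Let $n_0$ be the number of vertices so far. Attach $\lceil n_0/(\theta K)\rceil$ *leaves* to every sink by unit edges.

Then $n_0\le\theta n$ and $m=O(K^2L^2w/\theta)$. Put $R=4R_0+3$ and $r=R+1$.

### 5.2 Analysis of the Construction

**Lemma 7.** *If the program is full, then $(G,r)$ is heavy.*

*Proof.* At most $\theta K^2$ pairs are long. At most $JW/\log L\le4K^2/\log L$ pairs are assigned to some $(\sigma,a)$ that is not live. By Lemma 5, every other source–sink pair is joined by a path of length $R$.

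So some source is within distance $R$ of all but a $\theta+4/\log L$ fraction of the sinks. Its ball of radius $r$ misses at most $(2\theta+4/\log L)n\le0.01n$ vertices. ∎

**Lemma 8.** *If the program is empty, every ball of radius $r$ has at most $3\theta n$ vertices.*

*Proof.* As $n_0\le\theta n$, it suffices to show that each vertex $v$ is within distance $R$ of at most $2\theta K$ sinks.

Distinct sinks are separated by two out-legs, whose total length exceeds $R$. This settles the case where $v$ is a sink or a leaf. Otherwise, consider a shortest path of length at most $R$ from $v$ to a sink $x'$. It contains no other sink.

If the path contains no source, it stays in one gadget and its legs, and this gadget is determined by $v$. At most $W\le\theta K$ sinks arise in this way.

Otherwise let $x$ be the last source on the path. After $x$, the path follows an in-leg, goes from some $\mathrm{in}(a)$ to some $\mathrm{out}(a')$ inside one gadget, and follows an out-leg. The two legs have total length $R-R_0$, which has two consequences.

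- The part before $x$ is shorter than an in-leg. So $v$ is $x$ or an inner vertex of an in-leg at $x$, and $v$ determines $x$.
- The part inside the gadget has length at most $R_0$. So $a\ne a'$ by Lemma 5, and $(x,x')$ is short by Lemma 6.

At most $\theta K$ sinks arise in this way. ∎

**Completion of the proof of Theorem 1.** We have $K=O(W^{1+\eta})$ with $\eta=\log34/\log(q/34)$, and $1/\theta\le K^{1/\log q}$. Hence $m=O(L^{\kappa+\zeta}w)$, where $\zeta\to0$ as $b\to\infty$. Up to logarithmic factors, the same bound holds for the time to build $G$.

For fixed $b$ we have $\theta=L^{-\Omega(1)}$ and $n=L^{O(1)}$. So $3\theta n\le n^{1-\varepsilon}$ for some $\varepsilon=\varepsilon(b)>0$.

Given $\delta$, choose $b$ so large that $(\kappa+\zeta)(1+1/\kappa-\delta)<\kappa+1$ and $\zeta<1$. An algorithm with running time $O(m^{1+1/\kappa-\delta})$ would then refute NSETH, by Lemmas 4, 7 and 8. The values $\kappa=10$ and $\kappa=22$ give parts 1 and 2.

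For part 3, take the unweighted version and direct all edges from the sources towards the leaves. The paths in Lemma 7 are directed. Every directed path has length at most $r$, so Lemma 8 bounds all reachable sets. ∎

If a connected graph is required, then before step 3 join one vertex of each component to a new vertex by a path of length $r+1$. The size bound still holds. The old vertices in any new ball lie in a single old ball, so Lemma 8 also holds.

## 6 Deterministic $(k,z)$-Clustering in Roundtrip Metrics

We use the unweighted gadgets as directed graphs, so $W=L^{10}$. By Lemma 5, $\mathrm{in}(a)$ reaches $\mathrm{out}(a)$ in $H_\sigma$ if and only if $(\sigma,a)$ is live.

Let $U$ be the least power of two with $U\ge256C$, and put
$$M=2U^2,\qquad Q=2UM,\qquad d=20M^3\log L,\qquad\Delta=dLQ/2.$$
For $u\in\mathbb F_2^d$, let $\hat u\in\{\pm1\}^d$ have coordinates $(-1)^{u_i}$. Call $u$ *balanced* if $|\sum_i\hat u_i|\le d/M$.

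**Lemma 9.** *In time $\tilde O(4^d)$ we can find independent subspaces $V_1,\dots,V_M$ of $\mathbb F_2^d$, each of size $W$, such that every nonzero vector in their sum is balanced.*

*Proof.* Choose basis vectors one at a time. Suppose the current span $V$ has size at most $W^M/2$. By Hoeffding's inequality, a random coset $u+V$ contains an unbalanced vector with probability at most $W^Me^{-d/(2M^2)}<1$. Exhaustive search finds a coset in which all vectors are balanced. This coset is not $V$, since $0$ is unbalanced. ∎

### 6.1 The Construction

Define $\kappa$ by $L^\kappa=(2Q)^dL^2$. Then $\kappa=O(C^6\log C)$ is a constant. Take an instance of $\mathrm{Gap}_\kappa$ and pad it to exactly $\kappa\log L$ input bits, so that $\sigma$ takes $(2Q)^d/W$ values.

For each $j\in[M]$, identify these values with the pairs $(p,X)$, where $p\in\mathbb Z_Q^d$ and $X$ is a coset of $V_j$. Identify the addresses with the elements of $X$. Edges have length 1 unless stated otherwise.

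1. The *terminals* are the points of $\mathbb Z_Q^d$. Neighbors in this torus are joined in both directions by edges of length $L$.
2. Create vertices $[j,p,u]$ for $0\le j\le M$, $p\in\mathbb Z_Q^d$ and $u\in\mathbb F_2^d$. Add an edge of length $2UdL$ from terminal $p$ to $[0,p,u]$, and an edge from $[M,p,u]$ to terminal $p$.
3. For every $j\in[M]$ and every $\sigma=(p,X)$, add a copy of $H_\sigma$. For each $u\in X$, add an edge from $[j-1,p,u]$ to $\mathrm{in}(u)$, and one from $\mathrm{out}(u)$ to $[j,p+\hat u,u]$.
4. Attach equally many *leaves* to every terminal, by edges in both directions, so that all other vertices form a $\Theta(1/\log L)$ fraction of the graph.
5. Join a new *hub* to every vertex in both directions by edges of length $\Delta$.

The graph is strongly connected, and all roundtrip distances are at most $4\Delta$. Its size and construction time are $\tilde O(L^\kappa w)$.

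A *trip* is a path that leaves a terminal, passes through one gadget for each $j=1,\dots,M$, and arrives at a terminal. Its length is $2UdL+M(2L+3)+1$, which lies between $2UdL$ and $3UdL$.

### 6.2 Analysis of the Construction

Write $\|x-x'\|_1$ for the $\ell_1$ distance in the torus. It is at most $\Delta/L$.

**Lemma 10.** *If the program is empty, then for every set $S$ of at most $L$ centers, at least $n/2$ vertices are at roundtrip distance more than $\Delta/8$ from $S$.*

*Proof.* Consider a trip through the vertices $[j,p_j,u_j]$ for $j=0,\dots,M$. No pair $(\sigma,a)$ is live, so $u_j-u_{j-1}$ is a nonzero element of $V_j$ for every $j\ge1$. The subspaces are independent, so $u_{j'}-u_j$ is nonzero, and hence balanced, whenever $j<j'$. This means $|\langle\hat u_j,\hat u_{j'}\rangle|\le d/M$. Therefore
$$\Bigl\|\sum_{j=1}^M\hat u_j\Bigr\|_1\le\sqrt d\,\Bigl\|\sum_{j=1}^M\hat u_j\Bigr\|_2\le\sqrt d\sqrt{2Md}=2Ud.$$

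So a trip is at least as long as the torus path between its ends. The same is true of a path through the hub. It follows that $\mathrm{dist}(x,x')\ge L\|x-x'\|_1$ for all terminals $x,x'$.

If $x$ and $x'$ are both within roundtrip distance $\Delta/8$ of one vertex, then $L\|x-x'\|_1\le\Delta/4$. For fixed $x$ and uniform $x'$, the mean of $L\|x-x'\|_1$ is $\Delta/2$. By Hoeffding's inequality, each center is within roundtrip distance $\Delta/8$ of at most an $e^{-d/8}$ fraction of the terminals.

A leaf is this close to a center only if its terminal is. Since $Le^{-d/8}\le1/4$ and almost all vertices are leaves, the claim follows. ∎

**Lemma 11.** *If the program is full, some terminal is within roundtrip distance $8\Delta/U$ of all but $o(n)$ vertices.*

*Proof.* Call $(p,u)$ *open* if there is a trip from $p$ to $p+M\hat u$ through the vertices $[j,p+j\hat u,u]$. For uniform $(p,u)$, each of the $M$ pairs $(\sigma,a)$ needed by this trip is uniformly distributed. So $(p,u)$ is open with probability at least $1-M/\log L$.

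Choose independent uniform terminals $x$ and $x'$. Write $x'-x=2Mc+f$ with $c\in\mathbb Z_U^d$ and $f\in\{0,\dots,2M-1\}^d$. Independently for each coordinate $i$, choose a uniform sequence of $U$ signs whose sum is $2c_i$ modulo $2U$. Such sequences exist because $U$ is even.

This defines vectors $\hat u^{(1)},\dots,\hat u^{(U)}$ with $x+M\sum_l\hat u^{(l)}=x'-f$. In each coordinate, the distribution of the sequence is invariant under negation. Thus every $u^{(l)}$ is uniform. Since $x$ is uniform and independent of all these vectors, each pair
$$\Bigl(x+M\sum_{l'<l}\hat u^{(l')},\ u^{(l)}\Bigr)$$
is uniform too.

With probability $1-o(1)$, all $U$ of these pairs are open. Following their trips and then the torus edges gives
$$\mathrm{dist}(x,x')\le3U^2dL+2MdL=7U^2dL=3.5\,\Delta/U.$$
The same bound holds for $\mathrm{dist}(x',x)$ with probability $1-o(1)$. By averaging, some $x$ is within roundtrip distance $7\Delta/U$ of almost all terminals, and hence within $8\Delta/U$ of almost all leaves. ∎

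**Completion of the proof of Theorem 2.** Let $\delta=1/(2\kappa)$, so that $n^\delta\le L$. Run the assumed algorithm, and evaluate its solution with two runs of Dijkstra's algorithm per center. This takes time $\tilde O(m^{1+\delta})=O(L^{\kappa+3/4}w^2)$.

If the program is empty, the cost is at least $(n/2)(\Delta/8)^z$ by Lemma 10. If it is full, Lemma 11 shows that the cost is at most
$$C\bigl(n(8\Delta/U)^z+o(n)(4\Delta)^z\bigr)\le\bigl(\tfrac14+o(1)\bigr)\,n\,(\Delta/8)^z.$$

For $k$-center with outliers, the radius returned exceeds $\Delta/8$ in the first case. It is at most $8C\Delta/U<\Delta/8$ in the second.

Either algorithm therefore solves $\mathrm{Gap}_\kappa$ fast enough to refute NSETH, by Lemma 4. ∎

## 7 A Deterministic Algorithm for One Center

We prove Theorem 3 by directed ball growing, as used for roundtrip covers in [PRS+18]. Let $\mathrm{vol}(X)=\sum_{u\in X}(1+\deg u)$, where the degree counts both directions in the original graph. For $n\ge2$, the total volume is at most $3m$.

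For every power of two $r$ up to eight times the largest possible roundtrip distance, start from the whole graph and repeat the following steps while a vertex remains.

1. Pick a vertex $v$ and run a forward and a backward Dijkstra search from it, alternating their steps. For either search, let $B_i$ be its ball of radius $2ri$ in the current graph.
2. A search stops at the first $i$ with $\mathrm{vol}(B_{i+1})\le(3m)^{1/t}\,\mathrm{vol}(B_i)$. This happens for some $i<t$.
3. As soon as a search stops with $|B_{i+1}|<3n/4$, delete its $B_i$ and return to step 1.
4. If both searches stop with $|B_{i+1}|\ge3n/4$, record $v$ as a candidate and go to the next $r$.

Finally, evaluate all candidates in the original graph and return the best one.

**Running time.** An iteration that deletes $B_i$ takes time $\tilde O(m^{1/t}\mathrm{vol}(B_i))$. For each $r$, the deleted sets are disjoint, and at most one iteration deletes nothing. The total time is $\tilde O(m^{1+1/t})$.

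**Approximation ratio.** Let $v^*$ be an optimal center, with cost $\mathrm{OPT}$. Consider the value of $r$ with
$$4(\mathrm{OPT}/n)^{1/z}\le r<8(\mathrm{OPT}/n)^{1/z}.$$
By Markov's inequality, the set $A=\{u:\mathrm{rt}(v^*,u)\le r\}$ has at least $3n/4$ vertices.

A shortest round trip between $v^*$ and a vertex of $A$ stays inside $A$. So any two vertices of $A$ are joined in both directions by paths of length at most $2r$ inside $A$. While $A$ is intact, a ball $B_i$ that meets $A$ has $B_{i+1}\supseteq A$ and is not deleted. Hence no vertex of $A$ is ever deleted, and the loop records a candidate $v$.

The two final balls of $v$ and the set $A$ each have at least $3n/4$ vertices, so they share a vertex. Thus $\mathrm{rt}(v,v^*)\le(4t+1)r$, and the cost of $v$ is at most
$$2^{z-1}\bigl(n(4t+1)^zr^z+\mathrm{OPT}\bigr)=O(t)^z\cdot\mathrm{OPT}.\qquad∎$$
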